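\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\set}[1]{\{#1\}}

\begin{document}

\title[Optimal Bounds for Gabor Subframes]
{Density, Excess, and Optimal Bounds \\ for Subframes of Gabor Frames}
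\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Balan, Casazza, Heil, and Landau proved that a set of positive density can be
removed from a Gabor frame of lower density greater than one whose window lies
in $M^1$. It is now known that every Gabor frame can be thinned to density
arbitrarily close to one. This paper determines how much of the lower frame
bound can be kept.

A Gabor frame with any $L^2$ window, density $D$, and lower bound $A$ contains,
for each $1<\rho<D$, a subframe of uniform density $\rho$ with lower bound
$cA$, where $c$ is any positive number smaller than
$$W(\rho,D)=\frac{(\rho-1)^2}{\bigl(\sqrt{\rho(D-1)}+\sqrt{D-\rho}\,\bigr)^2}.$$
The same formula gives the lower bound for Riesz subsequences of density
$\rho<1$. In both cases $W$ is best possible, even for Parseval lattice Gabor
frames with smooth, compactly supported windows. The arguments also give the
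optimal constant in the Bourgain--Tzafriri density theorem for exponentials on
subsets of the circle.
\end{abstract}

\maketitle

\section{Introduction}

An overcomplete frame has more elements than it needs. One would like to know
how many of them can be discarded, and at what cost in stability. For a Gabor
frame
$$\Gc(g,\Lambda)=\set{g_\lambda}_{\lambda\in\Lambda}
=\set{e^{2\pi i\omega\cdot t}g(t-x)}_{(x,\omega)\in\Lambda}$$
for $L^2(\R^d)$, the number of elements is measured by the Beurling densities
$D^\pm(\Lambda)$, and the critical value is $1$. Balan, Casazza, Heil, and
Landau \cite[Thm.~4.3(b)]{BCHL06} showed that if $g$ lies in the modulation
space $M^1$ and $D^-(\Lambda)>1$, then a frame remains after the deletion of
some set of positive uniform density.

We give a sharp quantitative form of that theorem. It is expressed through the
function
\begin{equation}\label{Wdef}
W(\rho,D)
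=\frac{\bigl(\sqrt{\rho(D-1)}-\sqrt{D-\rho}\,\bigr)^2}{D^2}
=\frac{(\rho-1)^2}{\bigl(\sqrt{\rho(D-1)}+\sqrt{D-\rho}\,\bigr)^2},
\end{equation}
defined for $D\ge1$ and $0<\rho<D$. Our results are the following.

\medskip
\begin{enumerate}
\item[(a)]
\emph{Subframes of prescribed density} (Theorem~\ref{main}).
Let $\Gc(g,\Lambda)$ be any Gabor frame, with lower bound $A$. If
$1<\rho<D^-(\Lambda)$ and $0<c<W(\rho,D^+(\Lambda))$, then there is a subframe
of uniform density $\rho$ with lower bound $cA$. One may instead prescribe the
density of the deleted set. No localization of $g$ is needed.

\medskip
\item[(b)]
\emph{Riesz subsequences of prescribed density} (Theorem~\ref{main}).
For $0<\rho<1$ the same statement holds, with the same function $W$, for Riesz
sequences in place of frames.

\medskip
\item[(c)]
\emph{Optimality of the constant} (Theorem~\ref{sharp},
Corollary~\ref{exact}).
In every dimension, and for every $D>1$ and $\rho\ne1$, the value $W(\rho,D)$
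cannot be increased. The examples are Parseval lattice frames with windows in
$C_c^\infty(\R^d)$. In particular, the lower bound that can be guaranteed at
density $1\pm\eps$ is of exact order $\eps^2$.

\medskip
\item[(d)]
\emph{Bounds that do not involve the original density}
(Corollary~\ref{twosided}).
A tight Gabor frame with $\norm{g}_2=1$ and density greater than $\rho>1$ has a
subframe of density $\rho$ with lower bound $(\sqrt\rho-1)^2$. It also has one
whose ratio of frame bounds is $O\bigl(\rho/(\sqrt\rho-1)^2\bigr)$, and this
order is optimal.
\end{enumerate}

\subsection{Outline}
We first describe earlier work, and then the contents of each section.

The removal theorem of \cite{BCHL06} rests on an identity, proved in the same
paper, between the density of $\Lambda$ and the averages of the inner products
of frame elements with their canonical duals. That identity is also our starting
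point. Balan, Casazza, and Landau \cite{BCL11} later showed that for $g\in M^1$
there are subframes of density at most $1+\eps$. Casazza and Pfander
\cite{CP12} obtained Riesz sequences of density at least $1-\eps$ for localized
Gabor systems. Bownik and van Velthoven removed the localization hypothesis, for
frames in \cite{BV25} and for Riesz sequences in \cite{BV26}, by iterating
selector forms \cite{BL19}, \cite{Bow24} of the theorem of Marcus, Spielman, and
Srivastava \cite{MSS15}. The papers \cite{BV25}, \cite{BV26} are the closest
predecessors of this one. They show that the critical density can be approached.
To our knowledge, neither the best lower bound at a given density nor its order
of vanishing at the critical density has been determined before.

The expression \eqref{Wdef} is familiar in finite dimensions. It is an edge of
Wachter's limiting distribution for random matrices \cite{Wac80}. It occurs in
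the restricted invertibility theorem of \cite[Thm.~5.1]{MSS22}, in
Ravichandran's theorem on principal submatrices \cite{Rav20}, and in the subset
selection theorem of Xie and Xu \cite{XX21}. Those results prescribe only the
total number of selected vectors. To control Beurling density one must prescribe
the number selected in each of infinitely many cubes, and without localization
the cubes cannot be treated separately. Chen and Liu \cite{CL26} recently proved
a restricted invertibility theorem with prescribed group cardinalities, using a
multivariate barrier argument with repeated differentiation. Their hypotheses
limit the number selected from a group to at most $3-2\sqrt2$ times its trace,
so their theorem does not reach the critical density.

In Section~\ref{selectsec} we show that Ravichandran's bound survives the
imposition of arbitrarily many block constraints, at a cost of one element per
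block (Theorem~\ref{selection}). We use the interlacing and barrier methods of
\cite{BSS12}, \cite{MSS15}, applied to principal minors as in \cite{Rav20},
\cite{RL20}. The new step is Lemma~\ref{multibarrier}: after $k$
differentiations in one variable, the barrier can be moved $k-1$ full steps
toward the roots without harming any other variable. Section~\ref{gaborsec}
applies this to Gabor frames.

Section~\ref{sharpsec} proves optimality. Random matrices do not supply examples
here, because they lack the Gabor structure. We construct instead an explicit
subset of the circle from the multiples of large primes, and transplant it to a
smooth window. As a by-product we find the best constant in the density theorem
of Bourgain and Tzafriri \cite[Thm.~2.2]{BT87}, which Vershynin \cite{Ver00}
had extended to densities near the critical one. Remark~\ref{open} lists what
is left undecided. The facts we need about stable polynomials are collected in
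Appendix~\ref{stableappend}.

\subsection{General Notation}
We write $|X|$ for the cardinality or Lebesgue measure of a set, $\chi_X$ for
its characteristic function, and $u_+=\max\set{u,0}$. The circle is $\T=\R/\Z$.
Index sets $\Lambda\subset\R^n$ are sequences, so repetitions are counted.
With $Q_N(z)=z+[0,N)^n$, the Beurling densities are
$$D^-(\Lambda)=\liminf_{N\to\infty}\inf_{z}\frac{|\Lambda\cap Q_N(z)|}{N^n},
\qquad
D^+(\Lambda)=\limsup_{N\to\infty}\sup_{z}\frac{|\Lambda\cap Q_N(z)|}{N^n}.$$
If both equal $\rho$, then $\Lambda$ has \emph{uniform density} $\rho$.

\subsection{Notation for Frames and Riesz Sequences}
Given a Bessel sequence $\set{g_\lambda}_{\lambda\in\Lambda}$ and
$\Gamma\subset\Lambda$, let
$S_\Gamma f=\sum_{\lambda\in\Gamma}\ip{f}{g_\lambda}g_\lambda$, and put
$S=S_\Lambda$. The sequence is a \emph{frame} with bounds $A$, $B>0$ if
$A\,\Id\le S\le B\,\Id$. It is \emph{tight} if $S$ is a multiple of $\Id$, and
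\emph{Parseval} if $S=\Id$. It is a \emph{Riesz sequence} with bounds $A$, $B>0$
if $A\norm{a}^2\le\norm{\sum a_\lambda g_\lambda}^2\le B\norm{a}^2$ for all
$a\in\ell^2(\Lambda)$.

For an operator $T$ on $\ell^2(I)$ and $J\subset I$, we denote by $T_J$ the
compression of $T$ to $\ell^2(J)$. The Gram operator $P$ of the Parseval frame
$\set{S^{-1/2}g_\lambda}$ is an orthogonal projection on $\ell^2(\Lambda)$ with
diagonal entries $\ip{g_\lambda}{S^{-1}g_\lambda}$. Since
$\norm{P_J}=\norm{S^{-1/2}S_JS^{-1/2}}$, we have
\begin{equation}\label{complement}
\norm{P_J}\le1-c
\quad\Longleftrightarrow\quad
S_{\Lambda\setminus J}\ge cS.
\end{equation}

\section{Selection of Principal Submatrices}\label{selectsec}

In this section we prove the abstract selection theorem behind all of our
positive results.

\subsection{The Functions $L$ and $U$}
The following linear forms appear both in the selection theorem and in the
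counterexamples. This is the reason that the two match.

\begin{definition}
For $0<s<1$ and $0<x<1$, set
$$L_{s,x}(a,b)=sx\,a-\frac{s(1-x)}{1-s}\,b,\qquad a,b\in\R.$$
For $p$, $\delta\in[0,1]$, set
$$U(p,\delta)=\sin^2\Bigl(\min\bigl\{\tfrac\pi2,\
\arcsin\sqrt p+\arcsin\sqrt\delta\,\bigr\}\Bigr).$$
\end{definition}

The function $U$ is continuous and nondecreasing in each variable. The addition
formula for the cosine gives
\begin{equation}\label{WU}
1-W(\rho,D)=
\begin{cases}
U\bigl(1-\frac\rho D,\frac1D\bigr), & 1<\rho<D,\\[1\jot]
U\bigl(\frac\rho D,1-\frac1D\bigr), & 0<\rho<1.
\end{cases}
\end{equation}

\begin{lemma}\label{optimize}
Let $0<p\le1$, $0\le\delta<1$, and $0<x<1$.
\begin{enumerate}
\item[(a)] If $x>U(p,\delta)$, then $L_{s,x}(1-\delta,\delta)>p$ for some
$s\in(0,1)$.
\item[(b)] If $L_{s,x}(1-\delta,\delta)\ge p$ for some $s\in(0,1)$, then
$x\ge U(p,\delta)$.
\end{enumerate}
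\end{lemma}

\begin{proof}
With $u=x(1-\delta)$ and $v=(1-x)\delta$ we have
$L_{s,x}(1-\delta,\delta)=u+v-(1-s)u-v/(1-s)$. The supremum over $0<s<1$ is
$$(\sqrt u-\sqrt v)_+^2
=\sin^2\bigl((\arcsin\sqrt x-\arcsin\sqrt\delta\,)_+\bigr),$$
and both claims follow.
\end{proof}

\subsection{The Barrier Estimates}
The one-variable estimate is known; see \cite{Rav20}, \cite{XX21}. We include
the Cauchy--Schwarz proof of \cite{XX21}.

\begin{lemma}\label{unibarrier}
Let $\phi$ be a real polynomial with positive leading coefficient whose roots
are all real and negative. Suppose that $h>0$ and $h\phi'(0)\le\phi(0)$. Then
for $0\le k\le\deg\phi$,
$$\phi^{(k)}>0\ \text{ on }[-kh,\infty)
\qquad\text{and}\qquad
h\,\phi^{(k+1)}(-kh)\le\phi^{(k)}(-kh).$$
\end{lemma}

\begin{proof}
By induction it suffices to treat $k=1$, and this case is trivial if
$\deg\phi=1$. Let $\deg\phi\ge2$, list the roots $r_l$ with multiplicity, and
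put $u_l=h/|r_l|$. Then $\sum u_l\le1$, so each $u_l<1$. Thus all roots of
$\phi$, and hence of $\phi'$, are less than $-h$. Put
$v_l=h/(-h-r_l)$, so that $u_l=v_l/(1+v_l)$. Then
$$\Bigl(\sum v_l\Bigr)^2\le\Bigl(\sum u_l\Bigr)\Bigl(\sum v_l(1+v_l)\Bigr)
\le\sum v_l+\sum v_l^2.$$
At the point $-h$ we have $h\phi'/\phi=\sum v_l$ and
$h^2\phi''/\phi=(\sum v_l)^2-\sum v_l^2$. Therefore $h\phi''(-h)\le\phi'(-h)$.
\end{proof}

The terms \emph{full} and \emph{above the roots} in the next lemma are defined
in Appendix~\ref{stableappend}. We write $\Phi_j^q=\partial_jq/q$, and $e_j$ is
the $j$th standard basis vector.

\begin{lemma}\label{multibarrier}
Let $q$ be a full polynomial, let $y$ be above the roots of $q$, and suppose
that $\Phi_j^q(y)\le1/h$ with $h>0$. Let $1\le k\le\deg_{y_j}q$. Then
$y'=y-(k-1)he_j$ is above the roots of $\partial_j^kq$, and
$$\Phi_i^{\partial_j^kq}(y')\le\Phi_i^q(y)\qquad\text{for every }i\ne j.$$
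\end{lemma}

\begin{proof}
Put $m=\deg_{y_j}q$, $t_0=-(k-1)h$, and $\phi(t)=q(y+te_j)$.
Lemma~\ref{above}(a) shows that $y$ is above the roots of $\partial_j^lq$ for
every $l\le m$. In particular, $\phi$ has degree $m$ and positive leading
coefficient. Its roots are real and negative, and $h\phi'(0)\le\phi(0)$. By
Lemma~\ref{unibarrier}, $\phi^{(k)}>0$ on $[t_0,0]$. Lemma~\ref{above}(b) now
shows that $y'$ is above the roots of $\partial_j^kq$.

Fix $i\ne j$ and put $\psi(t)=\partial_iq(y+te_j)$. Then $\deg\psi\le m$.
By \eqref{pick} and continuity, $\operatorname{Im}(\psi/\phi)\le0$ in the upper
half-plane. So \eqref{partialfrac} gives
\begin{equation}\label{psiexpand}
\psi=w_\infty\phi+\sum_rw_r\phi_r,
\qquad\phi_r(t)=\frac{\phi(t)}{t-r},\quad w_r\ge0,
\end{equation}
where $r$ runs over the distinct roots of $\phi$.

Each $\phi_r$ satisfies the hypotheses of Lemma~\ref{unibarrier} and has degree
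$m-1\ge k-1$. Using that lemma with $k-1$ derivatives, we get
$\phi_r^{(k-1)}(t_0)>0$ and $h\phi_r^{(k)}(t_0)\le\phi_r^{(k-1)}(t_0)$. By the
Leibniz rule,
$$\phi^{(k)}(t_0)
=|r|\,\phi_r^{(k)}(t_0)-(k-1)h\,\phi_r^{(k)}(t_0)+k\,\phi_r^{(k-1)}(t_0)
\ge|r|\,\phi_r^{(k)}(t_0).$$
Differentiating \eqref{psiexpand} $k$ times, we conclude that
\[
\Phi_i^{\partial_j^kq}(y')
=\frac{\psi^{(k)}(t_0)}{\phi^{(k)}(t_0)}
\le w_\infty+\sum_r\frac{w_r}{|r|}
=\frac{\psi(0)}{\phi(0)}
=\Phi_i^q(y).\qedhere
\]
\end{proof}

\subsection{The Selection Theorem}
The following theorem assumes no off-diagonal decay of $T$.

\begin{theorem}\label{selection}
Let $I$ be countable, and let $T$ be an operator on $\ell^2(I)$ with
$0\le T\le\Id$. Let $\set{I_j}$ be a partition of $I$ into finite sets, and put
$$m_j=|I_j|,\qquad\tau_j=\sum_{i\in I_j}T_{ii}.$$
Fix $s$, $x\in(0,1)$, and let $r_j\ge0$ be integers such that
\begin{equation}\label{hypothesis}
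r_j+1\le L_{s,x}(m_j-\tau_j,\tau_j)\qquad\text{for all }j.
\end{equation}
Then there is $J\subset I$ with $|J\cap I_j|=r_j$ for all $j$ and
$\norm{T_J}\le x$.
\end{theorem}

\begin{proof}
Suppose first that there are finitely many blocks $I_1,\dots,I_n$. We may assume
that $r=\sum r_j\ge1$. Put $k_j=m_j-r_j$. The right side of \eqref{hypothesis}
is less than $m_j$, so $2\le k_j\le m_j$. Define
$$\Delta(z)=\det\bigl(\operatorname{diag}(z)-T\bigr),\quad z=(z_i)_{i\in I},
\qquad\text{and}\qquad
\nabla_j=\sum_{i\in I_j}\partial_{z_i}.$$
A matrix with positive definite imaginary part is invertible, so $\Delta$ is
stable.

\medskip
\emph{Step 1. All roots of
$\mu(t)=(\nabla_1^{k_1}\cdots\nabla_n^{k_n}\Delta)(t,\dots,t)$ are less
than $x$.}

Let $q(y_1,\dots,y_n)$ be obtained from $\Delta$ by setting $z_i=y_j$ for
$i\in I_j$. Then $q$ is full, and
$\mu(t)=(\partial_1^{k_1}\cdots\partial_n^{k_n}q)(t,\dots,t)$. Put $b=1/s>1$.
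The point $b\one=(b,\dots,b)$ is above the roots of $q$. Convexity gives
$1/(b-t)\le(1-t)/b+t/(b-1)$ for $0\le t\le1$, and hence
$$\Phi_j^q(b\one)=\sum_{i\in I_j}\bigl((b\,\Id-T)^{-1}\bigr)_{ii}
\le\frac{m_j-\tau_j}b+\frac{\tau_j}{b-1}.$$
Multiplying by $b-x$ and using \eqref{hypothesis}, we find that
$$(b-x)\,\Phi_j^q(b\one)\le m_j-L_{s,x}(m_j-\tau_j,\tau_j)\le k_j-1.$$
Thus $\Phi_j^q(b\one)\le1/h_j$, where $h_j=(b-x)/(k_j-1)$.

Apply Lemma~\ref{multibarrier} for $j=1,\dots,n$ in turn, with $k=k_j$ and
$h=h_j$. The $j$th application moves the $j$th coordinate from $b$ to $x$, and
preserves the bounds $\Phi_i\le1/h_i$ for $i>j$. At the end, $x\one$ is above
the roots of $\partial_1^{k_1}\cdots\partial_n^{k_n}q$, as required.

\medskip
\emph{Step 2. Choice of $J$.}

Consider any polynomial obtained from $\Delta$ by applying, for each $j$,
exactly $k_j$ operators taken from $\nabla_j$ and the $\partial_{z_i}$ with
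$i\in I_j$. It is a nonnegative combination of the principal minors of
$\operatorname{diag}(z)-T$ indexed by sets $J$ with $|J\cap I_j|=r_j$ for all
$j$. If it is not zero, then it is stable, and its restriction to the diagonal
is real-rooted of degree $r$ with positive leading coefficient.

Suppose that such a nonzero polynomial still has a factor $\nabla_j$, and write
it as $\nabla_jG=\sum_{i\in I_j}\partial_{z_i}G$. Every nonnegative combination
of the $\partial_{z_i}G$ is stable or zero. By Lemma~\ref{interlace}, we can
replace $\nabla_jG$ by some nonzero $\partial_{z_i}G$ without increasing the
largest root on the diagonal. Start from
$\nabla_1^{k_1}\cdots\nabla_n^{k_n}\Delta$ and repeat this until no factor
$\nabla_j$ is left. The result is a single principal minor, whose restriction to
the diagonal is $\det(t\,\Id-T_J)$. By Step~1, $\norm{T_J}<x$.

\medskip
\emph{Step 3. Infinitely many blocks.}

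Apply the finite case to the compression of $T$ to $I_1\cup\dots\cup I_n$, and
call the resulting set $J_n$. Since each block is finite, there is a subsequence
along which $J_n\cap I_j$ is eventually constant for every $j$. Let $J$ be the
limit set. Then $|J\cap I_j|=r_j$. Every finite subset of $J$ lies in some
$J_n$, so $\norm{T_J}\le x$.
\end{proof}

\section{Implications for Gabor Frames}\label{gaborsec}

\subsection{Density and Measure}
We need the following results from \cite[Thms.~4.1 and 4.2]{BCHL06}.

\begin{theorem}\label{known}
Let $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$, and suppose that
$\Gc(g,\Lambda)$ is a frame for $L^2(\R^d)$ with bounds $A$, $B$.
\begin{enumerate}
\item[(a)] We have $1\le D^-(\Lambda)\le D^+(\Lambda)<\infty$ and
$A\le D^-(\Lambda)\norm{g}_2^2\le D^+(\Lambda)\norm{g}_2^2\le B$.

\smallskip
\item[(b)] Uniformly in $z\in\R^{2d}$,
\begin{equation}\label{trace}
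\lim_{N\to\infty}\frac1{|Q_N(z)|}\sum_{\lambda\in\Lambda\cap Q_N(z)}
\ip{g_\lambda}{S^{-1}g_\lambda}=1.
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{BCHL06}, part~(b) is stated for closed cubes of integer side, as a
limit along every free ultrafilter and every sequence of centers. This is
equivalent to uniform convergence. The terms are nonnegative, so comparison with
slightly larger and smaller cubes gives the form above, with $N$ real.

\subsection{Excess and Lower Frame Bounds}
We can now prove the main result.

\begin{theorem}\label{main}
Let $g\in L^2(\R^d)$ and $\Lambda\subset\R^{2d}$, and suppose that
$\Gc(g,\Lambda)$ is a frame for $L^2(\R^d)$ with bounds $A$, $B$. Write
$D^\pm=D^\pm(\Lambda)$.

\smallskip
\begin{enumerate}
\item[(a)]
If $1<\rho<D^-$ and $0<c<W(\rho,D^+)$, then there is $\Gamma\subset\Lambda$ of
uniform density $\rho$ with $S_\Gamma\ge cS$. In particular, $\Gc(g,\Gamma)$ is
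a frame with bounds $cA$, $B$.

\medskip
\item[(b)]
If $0<\sigma<D^--1$ and $0<c<W(D^--\sigma,D^-)$, then there is
$J\subset\Lambda$ of uniform density $\sigma$ with
$S_{\Lambda\setminus J}\ge cS$.

\medskip
\item[(c)]
If $0<\rho<1$ and $0<c<W(\rho,D^+)$, then there is $\Gamma\subset\Lambda$ of
uniform density $\rho$ such that $\Gc(g,\Gamma)$ is a Riesz sequence with bounds
$cA$, $B$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $x=1-c$. Partition $\Lambda$ into the blocks $I_j=\Lambda\cap Q_N(Nj)$,
$j\in\Z^{2d}$, and let $v=N^{2d}$. We let $N\to\infty$ through values for which
$\rho v$, or $\sigma v$ in part~(b), is an integer. Put $m_j=|I_j|$ and
$\tau_j=\sum_{\lambda\in I_j}P_{\lambda\lambda}$. By Theorem~\ref{known} we
have, uniformly in $j$,
$$D^--o(1)\le\frac{m_j}v\le D^++o(1)
\qquad\text{and}\qquad
\frac{\tau_j}v=1+o(1).$$

\medskip
(a) By \eqref{WU}, Lemma~\ref{optimize}(a), and linearity, there is an $s$ with
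$L_{s,x}(D^+-1,1)>D^+-\rho$. The expression $m-L_{s,x}(m-\tau,\tau)$ is linear
in $(m,\tau)$ and increasing in $m$. Hence for large $N$ and all $j$,
$$m_j-L_{s,x}(m_j-\tau_j,\tau_j)
\le v\bigl(D^+-L_{s,x}(D^+-1,1)+o(1)\bigr)\le\rho v-1.$$
The integers $r_j=m_j-\rho v$ therefore satisfy \eqref{hypothesis}. They are
nonnegative for large $N$ because $\rho<D^-$. Theorem~\ref{selection} with $T=P$
gives a set $J$ with $\norm{P_J}\le1-c$. Its complement $\Gamma$ has exactly
$\rho v$ points in each cube $Q_N(Nj)$, so it has uniform density $\rho$.
By \eqref{complement}, $S_\Gamma\ge cS$.

\medskip
(b) In the same way there is an $s$ with $L_{s,x}(D^--1,1)>\sigma$. Since
$L_{s,x}(m-\tau,\tau)$ is increasing in $m$, for large $N$ we have
$$L_{s,x}(m_j-\tau_j,\tau_j)\ge v\bigl(L_{s,x}(D^--1,1)-o(1)\bigr)
\ge\sigma v+1.$$
Apply Theorem~\ref{selection} with $T=P$ and $r_j=\sigma v$, and use
\eqref{complement}.

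\medskip
(c) The second line of \eqref{WU} gives an $s$ with $L_{s,x}(1,D^+-1)>\rho$.
Take $T=\Id-P$, whose trace on $I_j$ is $m_j-\tau_j$. Since
$L_{s,x}(\tau,m-\tau)$ is decreasing in $m$, for large $N$ we have
$$L_{s,x}(\tau_j,m_j-\tau_j)\ge v\bigl(L_{s,x}(1,D^+-1)-o(1)\bigr)\ge\rho v+1.$$
Theorem~\ref{selection} with $r_j=\rho v$ gives $\Gamma$ of uniform density
$\rho$ with $P_\Gamma\ge c\,\Id$. For $a\in\ell^2(\Gamma)$ it follows that
\[
\Bigl\|\sum a_\lambda g_\lambda\Bigr\|^2
\ge A\,\Bigl\|\sum a_\lambda S^{-1/2}g_\lambda\Bigr\|^2
\ge cA\,\norm{a}^2.\qedhere
\]
\end{proof}

\begin{remark}
The range of $\sigma$ in part~(b) cannot be enlarged. If $J$ has uniform density
$\sigma$, then $D^-(\Lambda\setminus J)=D^--\sigma$. For a frame this must be at
least $1$, and it must exceed $1$ when $g\in M^1$ \cite{GOR15}.
\end{remark}

\subsection{Bounds Independent of the Original Density}
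The upper bound $B$ in Theorem~\ref{main} is wasteful when $\Lambda$ is very
dense. It can be reduced by first thinning $\Lambda$, an idea that goes back to
\cite{NOU16}. We use the following consequence of \cite[Thm.~5.3]{Bow24}. There
is an absolute constant $C_0>1$ such that if $\set{f_i}_{i\in I}$ is a Parseval
frame with $\norm{f_i}^2\le\delta$, and $k\ge1$ is an integer with
$2^k\delta<1$, then some $I'\subset I$ satisfies
\begin{equation}\label{halving}
\Bigl\|2^k\sum_{i\in I'}\ip{\cdot}{f_i}f_i-\Id\Bigr\|\le C_0\sqrt{2^k\delta}.
\end{equation}

\begin{corollary}\label{twosided}
Let $\Gc(g,\Lambda)$ be a frame for $L^2(\R^d)$ with bounds $A$, $B$ and
$\norm{g}_2=1$. Let $0<\rho<D^-(\Lambda)$ with $\rho\ne1$. For each pair of
bounds below there is $\Gamma\subset\Lambda$ of uniform density $\rho$ such that
$\Gc(g,\Gamma)$ is a frame (if $\rho>1$) or a Riesz sequence (if $\rho<1$) with
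those bounds:
\begin{enumerate}
\item[(a)] $(\sqrt\rho-1)^2A/B$ and $B$;

\smallskip
\item[(b)] $(1-2\eta)(\sqrt\rho-1)^2A/B$ and $6C_0^2\eta^{-2}(1+\rho)B/A$, where
$0<\eta<\frac12$ is arbitrary.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The second formula in \eqref{Wdef} gives $W(\rho,D)>(\sqrt\rho-1)^2/D$, and
$D^+(\Lambda)\le B$ by Theorem~\ref{known}(a). So Theorem~\ref{main} applies
with $c=(\sqrt\rho-1)^2/B$.

\medskip
(b) Put $K=C_0^2(1+\rho)/\eta^2$. If $A\le4K$, then $B\le4KB/A$ and part~(a)
suffices. Otherwise choose $k\ge1$ with $2K\le2^{-k}A\le4K$. Apply
\eqref{halving} to $\set{S^{-1/2}g_\lambda}$ with $\delta=1/A$. The right side
is at most $\eta$, so we obtain a frame $\Gc(g,\Lambda')$,
$\Lambda'\subset\Lambda$, with bounds
$$A'=(1-\eta)2^{-k}A\ge K
\qquad\text{and}\qquad
B'=(1+\eta)2^{-k}B\le6KB/A.$$
By Theorem~\ref{known}(a), $D^-(\Lambda')\ge K>\rho$. Also
$A'/B'\ge(1-2\eta)A/B$. Now apply part~(a) to $\Lambda'$.
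\end{proof}

\section{Sharpness of the Bounds}\label{sharpsec}

In this section we show that $W$ cannot be improved. We begin on the circle and
then pass to Gabor frames.

\subsection{A Sieve Construction}
For finite $J\subset\Z$, let $V_J\subset L^2(\T)$ be the span of
$\set{e^{2\pi ijt}}_{j\in J}$. This space is invariant under translations.

\begin{proposition}\label{sieve}
Let $0<\delta<1$ and $\eps>0$. There are a finite union of intervals
$E\subset\T$ with $|E|=\delta$ and an integer $R$ with the following property.
For every nonempty $J\subset\set{0,\dots,R-1}$ there is $f\in V_J$ such that
$$\norm{f}_2=1\qquad\text{and}\qquad
\int_E|f|^2\ge U\bigl(|J|/R,\delta\bigr)-\eps.$$
\end{proposition}

The proof compares $E$ with its translates, a device also used in \cite{KNO23}.
Our set is designed so that a suitable random translation adds a neighborhood of
the origin and removes almost nothing. This takes the place of the rank-one
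perturbation in the usual resolvent argument for random matrices.

\begin{proof}
\emph{Step 1. The sets.}

Let $K>2/\delta$ be an integer. The sum of the reciprocals of the primes
diverges, so there is a finite set $\Pc$ of primes greater than $K$ with
$$\delta-\frac1K\le\delta_K\le\delta,
\qquad\text{where }\delta_K=1-\prod_{\ell\in\Pc}\Bigl(1-\frac1\ell\Bigr).$$
Put $M=\prod_{\ell\in\Pc}\ell$ and $R=KM$. Let $E$ be the union of the intervals
$[n/M,(n+1)/M)$ over all nonunits $n$ of the ring $\Z_M$. Then $|E|=\delta_K$.
We show that the asserted inequality holds for all $J$ once $K$ is large. This
suffices, since $E$ can then be enlarged to have measure $\delta$.

Suppose instead that for infinitely many $K$ it fails for some $J=J_K$. Pass to
a subsequence along which $p_K=|J|/R$ converges to some $p$. A single
exponential has $\int_E|f|^2=\delta_K$, so $U(p,\delta)\ge\delta+\eps$. Since
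$U(0,\delta)=\delta$, we have $p>0$. Put
$$x=U(p,\delta)-\frac\eps2\in(0,1)\qquad\text{and}\qquad C=\frac4\eps.$$
For $t\in\T$ define a quadratic form on $V_J$ by
$$\Qc_t(f)=x\norm{f}_2^2-\int_{E-t}|f|^2=\Qc_0\bigl(f(\cdot-t)\bigr).$$
Our supposition implies that, for large $K$, we have $\Qc_t(f)\ge\norm{f}_2^2/C$
for all $t\in\T$ and $f\in V_J$.

\medskip
\emph{Step 2. A trace identity.}

Let $\kappa(t)=R^{-1/2}\sum_{j=0}^{R-1}e^{2\pi ijt}$. Then $\norm{\kappa}_2=1$,
and $\ip{f}{\kappa}=R^{-1/2}f(0)$ for $f\in V_J$. Define
$$\gamma(t)=\max_{0\ne f\in V_J}\frac{|\ip{f}{\kappa}|^2}{\Qc_t(f)}
=\frac1R\max_{0\ne f\in V_J}\frac{|f(t)|^2}{\Qc_0(f)}.$$
We have $0\le\gamma\le C$. If $\set{F_i}$ is a basis of $V_J$ that is
orthonormal for $\Qc_0$, then $\gamma=R^{-1}\sum|F_i|^2$. Consequently
$\int_\T(x-\chi_E)\gamma=R^{-1}\sum\Qc_0(F_i)=p_K$. Writing $\gamma_0$ and
$\gamma_1$ for the mean values of $\gamma$ on $\T\setminus E$ and on $E$, we get
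\begin{equation}\label{traceid}
p_K=x(1-\delta_K)\gamma_0-(1-x)\delta_K\gamma_1.
\end{equation}

\medskip
\emph{Step 3. A coupling.}

Identify $\Z_M$ with $\prod_{\ell\in\Pc}\Z_\ell$. Choose independently a
uniformly distributed unit $a\in\Z_M$, a uniformly distributed
$\theta\in(0,1)$, and a random set $Z\subset\Pc$ distributed as the set of zero
coordinates of a uniformly distributed nonunit. A given prime $\ell$ belongs to
$Z$ with probability $1/(\ell\delta_K)\le1/(K\delta_K)$. Let $b$ be obtained
from $a$ by replacing the coordinates in $Z$ by zero. Then $b$ is a uniformly
distributed nonunit. Therefore
$$u=\frac{a+\theta}M\qquad\text{and}\qquad v=\frac{b+\theta}M$$
are uniformly distributed on $\T\setminus E$ and on $E$, respectively.

Let $f\in V_J$ be the maximizer in the first formula for $\gamma(u)$, normalized
so that
$$\ip{f}{\kappa}=\Qc_u(f)=\gamma(u).$$
Then $\norm{f}_2^2\le C\gamma(u)\le C^2$, and $f$ does not depend on $Z$. We
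estimate $\Qc_v(f)$.

Put $\Omega=[-\theta/M,(1-\theta)/M)$. The set $E-u$ is the union of the cells
$\Omega+n/M$ for which $a+n$ is a nonunit, and $E-v$ is the union of those for
which $b+n$ is a nonunit. If the $\ell$th coordinate of $a+n$ is zero, then so
is that of $b+n$ unless $\ell\in Z$. Thus, given $a$ and $\theta$, each cell of
$E-u$ lies outside $E-v$ with probability at most $1/(K\delta_K)$. Hence
\begin{equation}\label{loss}
\E\int_{(E-u)\setminus(E-v)}|f|^2\le\frac{C^2}{K\delta_K}.
\end{equation}

On the other hand, $\Omega$ is always contained in $(E-v)\setminus(E-u)$, and
$$\int_\Omega|f|^2\ge|\ip{f}{\chi_\Omega\kappa}|^2
\ge\gamma(u)^2-2C^2\norm{\chi_{\T\setminus\Omega}\,\kappa}_2.$$
Since $|\kappa(t)|^2\le1/(4Rt^2)$ for $|t|\le\frac12$, we have
$\norm{\chi_{\T\setminus\Omega}\,\kappa}_2^2\le1/(4K\theta(1-\theta))$. Taking
expectations and using $\E\,\gamma(u)^2\ge\gamma_0^2$ gives
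\begin{equation}\label{gain}
\E\int_\Omega|f|^2\ge\gamma_0^2-\frac{\pi C^2}{\sqrt K}.
\end{equation}
By \eqref{loss} and \eqref{gain},
$\E\,\Qc_v(f)\le\gamma_0-\gamma_0^2+o(1)$ as $K\to\infty$.

The definition of $\gamma(v)$ gives
$\gamma(u)=\ip{f}{\kappa}\le\gamma(v)^{1/2}\Qc_v(f)^{1/2}$. Taking expectations
and applying the Cauchy--Schwarz inequality, we obtain
\begin{equation}\label{key}
\gamma_0^2\le\gamma_1\bigl(\gamma_0-\gamma_0^2+o(1)\bigr).
\end{equation}

\medskip
\emph{Step 4. Conclusion.}

Pass to a further subsequence along which $\gamma_0\to s$ and $\gamma_1\to s'$,
with $s$, $s'\in[0,C]$. Since $p>0$, equation \eqref{traceid} forces $s>0$. Then
\eqref{key} gives $s\le s'(1-s)$, so $s<1$ and $s'\ge s/(1-s)$. Returning to
\eqref{traceid}, we find that $p\le L_{s,x}(1-\delta,\delta)$. By
Lemma~\ref{optimize}(b), $x\ge U(p,\delta)$. This contradicts the choice of $x$.
\end{proof}

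\subsection{Construction of Smooth Windows}
The next lemma is a variant of the ``painless'' construction of \cite{DGM86}.

\begin{lemma}\label{window}
Let $0<\alpha<1$ be irrational, let $F\subset\T^d$ be a finite union of boxes
with $|F|=\alpha^d$, and let $\eta>0$. There is a real $g\in C_c^\infty(\R^d)$
such that $\Gc(g,\alpha\Z^d\times\Z^d)$ is a Parseval frame for $L^2(\R^d)$ and
$$\norm{H-\chi_F}_{L^1(\T^d)}<\eta,
\qquad\text{where }H(t)=\sum_{n\in\Z^d}g(t+n)^2.$$
\end{lemma}

\begin{proof}
Fix $\beta>0$ with $(1+2\beta)\alpha<1$. Choose a real $\psi\in C_c^\infty$
supported in $(0,1+\beta)^d$ with $\sum_n\psi(t-n)^2=1$. For a large integer $N$
and $i\in\set{0,\dots,N-1}^d$, put $\psi_i(t)=\psi(Nt/\alpha-i)$. Each $\psi_i$
is supported in a cube of side $(1+\beta)\alpha/N$, and
$\sum_i\sum_{k\in\Z^d}\psi_i(t-\alpha k)^2=1$.

Let $N'=\lfloor N/((1+2\beta)\alpha)\rfloor\ge N$, and divide $\T^d$ into a grid
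of cubes of side $1/N'$. At most $(\alpha N')^d\le N^d$ of these lie in $F$.
Choose $N^d$ distinct grid cubes $C_i$ that include all those lying in $F$, and
let $F'$ be their union. As $N\to\infty$ we have $|F\setminus F'|\to0$ and
$|F'|\to(1+2\beta)^d|F|$. So $|F'\setminus F|<\eta/2$ if $\beta$ is small and
$N$ is large.

The set $\alpha\Z^d$ is dense in $\T^d$, and $1/N'>(1+\beta)\alpha/N$. Hence
there are $k_i\in\Z^d$ such that $\psi_i(\cdot-\alpha k_i)$ is supported in the
interior of one lift of $C_i$ to $\R^d$. Put $g=\sum_i\psi_i(\cdot-\alpha k_i)$.
The integer translates of the summands have pairwise disjoint supports.
Therefore
$$g(t)\,g(t+n)=0\quad(0\ne n\in\Z^d)
\qquad\text{and}\qquad
\sum_{k\in\Z^d}g(t-\alpha k)^2=1.$$
By the first identity and Parseval's formula on $\T^d$,
$\sum_{l\in\Z^d}|\ip{f}{g_{(\alpha k,l)}}|^2=\int|f(t)|^2g(t-\alpha k)^2\,dt$
for every $f\in L^2(\R^d)$. Summing over $k$ and using the second identity shows
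that the system is a Parseval frame.

Finally, $0\le H\le\chi_{F'}$ and $\int_{\T^d}H=\norm{g}_2^2=\alpha^d=|F|$. Thus
$\norm{H-\chi_F}_1=2\int(H-\chi_F)_+\le2|F'\setminus F|<\eta$.
\end{proof}

\subsection{Counterexamples among Lattice Gabor Frames}
In the following theorem one window works for all $\rho$ at once, and $\Gamma$
need not have uniform density.

\begin{theorem}\label{sharp}
Let $0<\alpha<1$ be irrational, $\Lambda=\alpha\Z^d\times\Z^d$,
$D=\alpha^{-d}$, and $\eps>0$.

\smallskip
\begin{enumerate}
\item[(a)]
There is $g\in C_c^\infty(\R^d)$ such that $\Gc(g,\Lambda)$ is a Parseval frame
with the following property. If $1<\rho<D$ and $\Gamma\subset\Lambda$ satisfies
$D^-(\Gamma)\le\rho$, then any lower frame bound of $\Gc(g,\Gamma)$ is at most
$W(\rho,D)+\eps$. Moreover, $\norm{S_\Gamma}\ge1-\eps$ whenever
$D^+(\Gamma)\ge D-1$.

\medskip
\item[(b)]
There is $g\in C_c^\infty(\R^d)$ such that $\Gc(g,\Lambda)$ is a Parseval frame
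with the following property. If $0<\rho<1$ and $\Gamma\subset\Lambda$ satisfies
$D^+(\Gamma)\ge\rho$, then any lower Riesz bound of $\Gc(g,\Gamma)$ is at most
$W(\rho,D)+\eps$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with two observations. Given $R$, partition $\Lambda$ into segments
$\set{(\alpha k,l+je_1):0\le j<R}$, where $k$, $l\in\Z^d$ and $l_1\in R\Z$.
If $J\subset\Lambda$ and $D^+(J)\ge\sigma>0$, then some segment contains at
least $\sigma R/D$ points of $J$. Indeed, if the largest number of points of $J$
in a segment is $r$, then $D^+(J)\le rD/R$.

Next, let $E_0\subset\T$ be a finite union of intervals of measure $1/D$. Let
$g$ be given by Lemma~\ref{window} with $F=E_0\times\T^{d-1}$ and
$\eta=\eps/(2R)$. Given $f(t)=\sum_{j=0}^{R-1}a_je^{2\pi ijt}$ with
$\norm{f}_2=1$, put $a_j'=a_je^{-2\pi ij\alpha k_1}$. Then $\norm{a'}=1$ and
\begin{equation}\label{transfer}
\Bigl\|\sum_ja_j'\,g_{(\alpha k,\,l+je_1)}\Bigr\|_2^2
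=\int_{\T^d}|f(t_1)|^2H(t)\,dt.
\end{equation}
Since $|f|^2\le R$, this differs from $\int_{E_0}|f|^2$ by at most $\eps/2$.

\medskip
(a) Take $E$ and $R$ from Proposition~\ref{sieve}, with $\delta=1/D$ and with
$\eps/2$ in place of $\eps$, and let $E_0=E$. The two observations show that
$$\norm{S_J}\ge U\Bigl(\frac\sigma D,\frac1D\Bigr)-\eps
\qquad\text{whenever }J\subset\Lambda\text{ and }D^+(J)\ge\sigma>0.$$
If $D^-(\Gamma)\le\rho$, then $J=\Lambda\setminus\Gamma$ has
$D^+(J)\ge D-\rho$. As $S_\Gamma=\Id-S_J$, the first claim follows from
\eqref{WU}. For the second, take $J=\Gamma$ and note that
$U(1-\frac1D,\frac1D)=1$.

\medskip
(b) Take $E$ and $R$ in the same way with $\delta=1-1/D$, and let
$E_0=\T\setminus E$. If $D^+(\Gamma)\ge\rho$, then some segment carries a unit
coefficient vector, supported in $\Gamma$, for which \eqref{transfer} is at most
$1-U(\frac\rho D,1-\frac1D)+\eps$. By \eqref{WU} this equals $W(\rho,D)+\eps$.
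\end{proof}

\begin{corollary}\label{exact}
Let $d\ge1$ and $1<\rho<D$. Consider the numbers $c$ such that every Gabor frame
for $L^2(\R^d)$ with $\rho<D^-(\Lambda)\le D^+(\Lambda)\le D$ and lower bound
$A$ has a subframe of uniform density $\rho$ with lower bound $cA$. Their
supremum is $W(\rho,D)$. For $0<\rho<1<D$ the same is true with Riesz
subsequences in place of subframes.
\end{corollary}

\begin{proof}
By \eqref{Wdef}, $W$ is continuous and decreasing in $D$. Theorem~\ref{main}
therefore shows that the supremum is at least $W(\rho,D)$. For the reverse
inequality, use Theorem~\ref{sharp} with $\eps\to0$ and with irrational $\alpha$
such that $\alpha^{-d}$ increases to $D$.
\end{proof}

\begin{remark}\label{ratio}
The windows in Theorem~\ref{sharp} have $\norm{g}_2^2=1/D$, and
$D\,W(\rho,D)\to(\sqrt\rho-1)^2$ as $D\to\infty$. So the constant
$(\sqrt\rho-1)^2$ in Corollary~\ref{twosided}(a) is also optimal.

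Now consider the ratio of the frame bounds for a subframe of uniform density
$\rho>1$ in a tight frame of density $D$. Suppose first that $\rho\ge D-1$,
which is automatic if $D\le2$. Theorem~\ref{main}(a) achieves any ratio greater
than $1/W(\rho,D)$, while the example in Theorem~\ref{sharp}(a) forces a ratio
of at least $(1-\eps)/(W(\rho,D)+\eps)$. The two bounds match.

Suppose next that $\rho<D-1$. By Theorem~\ref{known}(a), the upper bound of the
subframe in the example is at least $\rho/D$. Since $D>2$, \eqref{Wdef} gives
$D\,W(\rho,D)\le2(\rho-1)^2/\rho\le8(\sqrt\rho-1)^2$. For small $\eps$ the ratio
is therefore at least $\rho/(9(\sqrt\rho-1)^2)$. This matches
Corollary~\ref{twosided}(b) up to an absolute factor.
\end{remark}

\subsection{Exponentials on Subsets of the Circle}
We finish with the corresponding result for exponentials.

\begin{corollary}
Let $p$, $\delta\in(0,1)$ with $p\ne\delta$, and put
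$w=\bigl(\sqrt{p(1-\delta)}-\sqrt{\delta(1-p)}\,\bigr)^2$. For every measurable
$E\subset\T$ with $|E|=\delta$ and every $0<c<w$, there is $\Gamma\subset\Z$ of
uniform density $p$ such that $\set{e^{2\pi int}}_{n\in\Gamma}$ is a frame for
$L^2(E)$ (if $p>\delta$) or a Riesz sequence in $L^2(E)$ (if $p<\delta$), with
lower bound $c$. The number $w$ cannot be replaced by a larger one.
\end{corollary}

\begin{proof}
The proof of Theorem~\ref{main} works for any frame whose index set lies in a
Euclidean space, has finite upper density, and satisfies \eqref{trace}. The
exponentials form a Parseval frame for $L^2(E)$ whose elements have squared norm
$\delta$. Indexed by $\delta\Z\subset\R$, this frame has density $1/\delta$ and
satisfies \eqref{trace}. Since $W(p/\delta,1/\delta)=w$, the first claim
follows.

For optimality, split $\Z$ into segments of length $R$ as in the proof of
Theorem~\ref{sharp}. If $p>\delta$, use the set of measure $\delta$ from
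Proposition~\ref{sieve} and a segment in which $\Z\setminus\Gamma$ has at least
$(1-p)R$ points. The lower frame bound is then at most
$1-U(1-p,\delta)+\eps=w+\eps$. If $p<\delta$, use the complement of the set of
measure $1-\delta$ and a segment in which $\Gamma$ has at least $pR$ points. The
lower Riesz bound is then at most $1-U(p,1-\delta)+\eps=w+\eps$.
\end{proof}

\begin{remark}\label{open}
Two points are not settled here. We do not know whether the endpoint $c=W$ is
always attained in Theorem~\ref{main}. Also, for $1<\rho<D-1$ we have determined
the best lower frame bound exactly, but the best ratio of the two frame bounds
only up to an absolute factor.

Our optimality statements concern the worst window and subsets of a given
frame. Particular systems can do better. For example, the lower frame bound of
the Gaussian on the square lattice of density $1+\eps$ in $\R^2$ is of order
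$\eps$ \cite{BGL10}.
\end{remark}

\appendix
\section{Stable Polynomials}\label{stableappend}

This appendix records the standard facts used in Section~\ref{selectsec}.
General references are \cite{Wag11} and \cite{MSS15}.

\begin{definition}
A polynomial $q\in\R[y_1,\dots,y_n]$ is \emph{stable} if it does not vanish when
all $\operatorname{Im}y_j>0$. We call $q$ \emph{full} if it is stable and the
monomial $\prod_jy_j^{m_j}$, where $m_j=\deg_{y_j}q$, has a positive
coefficient. A point $y\in\R^n$ is \emph{above the roots} of $q$ if $q(y+v)>0$
for all $v\in[0,\infty)^n$.
\end{definition}

In one variable, stable means nonzero and real-rooted. Factoring a stable $q$ in
the variable $y_i$ shows that
\begin{equation}\label{pick}
\operatorname{Im}\frac{\partial_iq(y)}{q(y)}\le0
\qquad\text{when all }\operatorname{Im}y_j>0.
\end{equation}
By the open mapping theorem, it follows that $\sum c_i\partial_iq$ is stable or
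zero whenever all $c_i\ge0$. In particular, if $q$ is full and
$\deg_{y_j}q\ge1$, then $\partial_jq$ is full, with the same degrees in the
other variables. Identifying variables preserves stability. By Hurwitz's
theorem, fixing a variable at a real value yields a polynomial that is stable or
zero.

Suppose that $\phi$, $\psi$ are real polynomials in one variable, $\phi$ is
real-rooted, $\deg\psi\le\deg\phi$, and $\operatorname{Im}(\psi/\phi)\le0$ in
the upper half-plane. The sign condition forces each pole of $\psi/\phi$ to be
simple with positive residue. Hence
\begin{equation}\label{partialfrac}
\frac{\psi(t)}{\phi(t)}=w_\infty+\sum_r\frac{w_r}{t-r},
\qquad w_\infty\in\R,\quad w_r\ge0,
\end{equation}
where $r$ runs over the distinct roots of $\phi$.

\begin{lemma}\label{above}
Let $q$ be full, and let $y$ be above the roots of $q$.
\begin{enumerate}
\item[(a)] If $\deg_{y_j}q\ge1$, then $y$ is above the roots of $\partial_jq$.
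\item[(b)] If $q$ does not vanish on the closed segment from $y$ to
$y'\in\R^n$, then $y'$ is above the roots of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $q$ is not constant. For $z\in\R^n$ and $v\in(0,\infty)^n$,
the polynomial $t\mapsto q(z+tv)$ is real-rooted, of degree $\sum m_j$, with
positive leading coefficient. Its largest root $\lambda(z,v)$ is continuous in
$(z,v)$, and is nonzero if $q(z)\ne0$.

If $\lambda(z,\one)<0$, then $q(z)>0$, and by connectedness $\lambda(z,v)<0$ for
all $v$. Hence $q(z+v)\ge q(z)>0$ for $v\in(0,\infty)^n$, and by continuity for
$v\in[0,\infty)^n$. Thus $z$ is above the roots of $q$ if and only if
$\lambda(z,\one)<0$. Part~(b) follows by continuity along the segment.

For part~(a), apply \eqref{partialfrac} to $\phi(t)=q(y+t\one)$ and
$\psi(t)=\partial_jq(y+t\one)$. Since $\deg\psi=\deg\phi-1$, we have
$w_\infty=0$ and some $w_r>0$. All roots $r$ are negative, so $\psi>0$ on
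$[0,\infty)$. Now use the criterion just proved for the full polynomial
$\partial_jq$; if that polynomial is constant, the claim is immediate.
\end{proof}

The last lemma is the interlacing principle of \cite{MSS15}. It is stated for
monic polynomials in \cite[Lem.~2.3]{Bow24}, and the form below follows by
rescaling.

\begin{lemma}\label{interlace}
Let $\phi_1,\dots,\phi_n$ be real polynomials of the same positive degree, with
positive leading coefficients. Suppose that every convex combination of them is
real-rooted. Then for some $i$, the largest root of $\phi_i$ is at most the
largest root of $\phi_1+\dots+\phi_n$.
\end{lemma}

\begin{thebibliography}{BCHL06}

\bibitem[BCHL06]{BCHL06}
R.~Balan, P.~G.~Casazza, C.~Heil, and Z.~Landau,
Density, overcompleteness, and localization of frames, II. Gabor systems,
\textsl{J. Fourier Anal.\ Appl.}, \textbf{12} (2006).
Theorem numbers refer to arXiv:math/0510361.

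\bibitem[BCL11]{BCL11}
R.~Balan, P.~G.~Casazza, and Z.~Landau,
Redundancy for localized frames,
\textsl{Israel J. Math.}, \textbf{185} (2011), 445--476.

\bibitem[BSS12]{BSS12}
J.~Batson, D.~A.~Spielman, and N.~Srivastava,
Twice-Ramanujan sparsifiers,
\textsl{SIAM J. Comput.}, \textbf{41} (2012), 1704--1721.

\bibitem[BGL10]{BGL10}
A.~Borichev, K.~Gr\"ochenig, and Yu.~Lyubarskii,
Frame constants of Gabor frames near the critical density,
\textsl{J. Math.\ Pures Appl.}, \textbf{94} (2010), 170--182.

\bibitem[BT87]{BT87}
J.~Bourgain and L.~Tzafriri,
Invertibility of ``large'' submatrices with applications to the geometry of
Banach spaces and harmonic analysis,
\textsl{Israel J. Math.}, \textbf{57} (1987), 137--224.

\bibitem[Bow24]{Bow24}
M.~Bownik,
Selector form of Weaver's conjecture and frame sparsification,
arXiv:2405.18235.

\bibitem[BL19]{BL19}
M.~Bownik and I.~Londner,
On syndetic Riesz sequences,
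\textsl{Israel J. Math.}, \textbf{233} (2019), 113--131.

\bibitem[BV25]{BV25}
M.~Bownik and J.~T.~van Velthoven,
Frame redundancy and Beurling density,
arXiv:2509.11887.

\bibitem[BV26]{BV26}
M.~Bownik and J.~T.~van Velthoven,
Riesz sequences near the critical density,
arXiv:2609.21589.

\bibitem[CP12]{CP12}
P.~G.~Casazza and G.~E.~Pfander,
Infinite dimensional restricted invertibility,
\textsl{J. Funct.\ Anal.}, \textbf{263} (2012), 3784--3803.

\bibitem[CL26]{CL26}
X.~Chen and B.~Liu,
Explicit bounds for restricted invertibility with prescribed group
cardinalities, arXiv:2610.15583.

\bibitem[DGM86]{DGM86}
I.~Daubechies, A.~Grossmann, and Y.~Meyer,
Painless nonorthogonal expansions,
\textsl{J. Math.\ Phys.}, \textbf{27} (1986), 1271--1283.

\bibitem[GOR15]{GOR15}
K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.~L.~Romero,
Deformation of Gabor systems,
\textsl{Adv.\ Math.}, \textbf{277} (2015), 388--425.

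\bibitem[KNO23]{KNO23}
G.~Kozma, S.~Nitzan, and A.~Olevskii,
A set with no Riesz basis of exponentials,
\textsl{Rev.\ Mat.\ Iberoam.}, \textbf{39} (2023), 2007--2016.

\bibitem[MSS15]{MSS15}
A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava,
Interlacing families II: Mixed characteristic polynomials and the
Kadison--Singer problem,
\textsl{Ann.\ of Math.}, \textbf{182} (2015), 327--350.

\bibitem[MSS22]{MSS22}
A.~W.~Marcus, D.~A.~Spielman, and N.~Srivastava,
Interlacing families III: Sharper restricted invertibility estimates,
\textsl{Israel J. Math.}, \textbf{247} (2022), 519--546.

\bibitem[NOU16]{NOU16}
S.~Nitzan, A.~Olevskii, and A.~Ulanovskii,
Exponential frames on unbounded sets,
\textsl{Proc.\ Amer.\ Math.\ Soc.}, \textbf{144} (2016), 109--118.

\bibitem[Rav20]{Rav20}
M.~Ravichandran,
Principal submatrices, restricted invertibility, and a quantitative
Gauss--Lucas theorem,
\textsl{Int.\ Math.\ Res.\ Not.} (2020); arXiv:1609.04187.

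\bibitem[RL20]{RL20}
M.~Ravichandran and J.~Leake,
Mixed determinants and the Kadison--Singer problem,
\textsl{Math.\ Ann.}, \textbf{377} (2020), 511--541.

\bibitem[Ver00]{Ver00}
R.~Vershynin,
Coordinate restrictions of linear operators in $l_2^n$,
preprint (2000).

\bibitem[Wac80]{Wac80}
K.~W.~Wachter,
The limiting empirical measure of multiple discriminant ratios,
\textsl{Ann.\ Statist.}, \textbf{8} (1980), 937--957.

\bibitem[Wag11]{Wag11}
D.~G.~Wagner,
Multivariate stable polynomials: theory and applications,
\textsl{Bull.\ Amer.\ Math.\ Soc.}, \textbf{48} (2011), 53--84.

\bibitem[XX21]{XX21}
J.~Xie and Z.~Xu,
Subset selection for matrices with fixed blocks,
\textsl{Israel J. Math.}, \textbf{245} (2021); arXiv:1903.06350.

\end{thebibliography}
\end{document}
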